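# Extending quasisymmetric embeddings from arbitrary subsets of Euclidean space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every power quasisymmetric embedding of a set $E\subset\mathbb R^p$ into $\mathbb R^n$ extends to a quasiconformal homeomorphism of $\mathbb R^{p+n}$. If $p=1$ and $n\ge2$, it also extends to a quasisymmetric embedding of $\mathbb R$ into the same space $\mathbb R^n$. Power quasisymmetry is necessary in both statements. The first result determines exactly when an extension question of Väisälä has a positive answer. Together they give the optimal target dimension in Vellis's extension theorem.

## 1. Introduction

Let $\eta$ be a homeomorphism of $[0,\infty)$. An injection $f:E\to\mathbb R^n$ is *$\eta$-quasisymmetric* if
$$\frac{|f(x)-f(a)|}{|f(x)-f(b)|}\le\eta\left(\frac{|x-a|}{|x-b|}\right)\qquad(x,a,b\in E,\ x\ne b).$$
It is *power quasisymmetric*, or *$(H,\alpha)$-quasisymmetric*, if one can take $\eta(t)=H\max\{t^\alpha,t^{1/\alpha}\}$ with $H\ge1$ and $0<\alpha\le1$. A set $E$ is *$M$-relatively connected* if every closed ball $\overline B(x,r)$ of $E$, other than $\{x\}$ and $E$, contains a point at distance at least $r/M$ from $x$.

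### Previous results

Vellis [Ve] proved that if $E\subset\mathbb R$ is $M$-relatively connected, then every $\eta$-quasisymmetric $f:E\to\mathbb R^n$ extends to a quasisymmetric embedding $\mathbb R\to\mathbb R^{n+n_0}$. The number $n_0$ of added dimensions depends on $M$ and $\eta$.

Väisälä [Vä2, Question 8] had asked whether every quasisymmetric embedding of a subset of $\mathbb R^n$ into $\mathbb R^n$ extends to a quasiconformal homeomorphism of $\mathbb R^{2n}$. Trotsenko and Väisälä [TrV] found an obstruction. Restrictions of quasiconformal homeomorphisms are power quasisymmetric, and every set that is not relatively connected carries a quasisymmetric map that is not power quasisymmetric. Fujino [Fu] gave a positive answer for maps $\mathbb Z\to\mathbb R$. He also asked whether the target in Vellis's theorem can always be $\mathbb R^2$ when $n=1$.

Other quasiconformal extension theorems require special sets or small distortion. They cover self-maps of $\mathbb R^n$ [BA, TV], embeddings of the whole line into the plane [Tu], planar quasiconformal trees [IV], and maps of small distortion on sufficiently thick sets [AT].

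More is known for bi-Lipschitz maps. Those between subsets of $\mathbb R^n$ extend to $\mathbb R^{2n}$ [AV]. Those from subsets of $\mathbb R$ into $\mathbb R^n$ extend to the line, by David and Semmes [DS] for $n\ge3$ and by MacManus [M1] for $n=2$. See [HVZ] for metric targets.

### New results

**Theorem A.** *Let $p,n\ge1$, let $E\subset\mathbb R^p$ be any set, and let $f:E\to\mathbb R^n$ be $(H,\alpha)$-quasisymmetric. There is a $K$-quasiconformal homeomorphism $F$ of $\mathbb R^{p+n}$ with $F(x,0)=(f(x),0)$ for all $x\in E$. The constant $K$ depends only on $H,\alpha,p,n$.*

**Theorem B.** *Let $n\ge2$, let $E\subset\mathbb R$ be any set, and let $f:E\to\mathbb R^n$ be $(H,\alpha)$-quasisymmetric. Then $f$ extends to a quasisymmetric embedding $\mathbb R\to\mathbb R^n$. If $n=2$, it extends to a quasiconformal homeomorphism of the plane. The distortion of these extensions depends only on $H,\alpha,n$.*

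**Corollary C.** *The conclusions of Theorems A and B hold for every $\eta$-quasisymmetric map on an $M$-relatively connected set, with constants depending only on $M$, $\eta$ and the dimensions. In particular, Vellis's theorem holds with target $\mathbb R^{\max\{n,2\}}$.*

Thus $n_0=0$ for $n\ge2$ and $n_0=1$ for $n=1$. This is optimal, because the map $0,1,2\mapsto0,2,1$ does not extend to an embedding $\mathbb R\to\mathbb R$. It also answers Fujino's question.

Every quasisymmetric embedding of $\mathbb R^p$ is power quasisymmetric [He, Chapter 11], so the hypothesis of both theorems is necessary. Hence the extension to $\mathbb R^{2n}$ in Väisälä's question exists if and only if the map is power quasisymmetric.

The dimension $p+n$ in Theorem A is optimal for $(p,n)=(1,1)$, and for $(1,3)$ because of knotted polygonal lines. By Theorem B it is not optimal for $(1,2)$. We make no claim about other pairs.

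Theorem A is proved by a scale-dependent version of Klee's trick [Kl]. For Theorem B we use general position when $n\ge3$, in the spirit of [DS]. When $n=2$ we show that $f(E)$ lies on a quasiconformal image of a line, and then apply Theorem A.

*Proof of Corollary C.* It suffices to show that $f$ is power quasisymmetric, quantitatively. This is due to [TrV], and we recall the argument. Choose $\theta\in(0,1)$ with $\eta(\theta)\le1/2$. Let $x,a,b\in E$ with $0<|x-a|\le|x-b|$, and put $b_0=b$. As long as $\theta|x-b_j|\ge|x-a|$, relative connectedness gives $b_{j+1}\in E$ with $|x-b_{j+1}|/|x-b_j|\in[\theta/M,\theta]$. Each step multiplies $|f(x)-f(b_j)|$ by a factor in $[1/\eta(M/\theta),1/2]$. The process stops with $|x-b_k|/|x-a|\in[1/M,1/\theta]$. Eliminating $k$ gives the two power bounds. ∎

## 2. Reduction to finite sets, and gauges

The constants in $\lesssim$ and $\simeq$ depend only on $H,\alpha,p,n$. We use the following standard facts [He, Chapters 10–11; Vä1]. A homeomorphism of $\mathbb R^N$, $N\ge2$, with uniformly bounded linear dilatation is quasiconformal, and hence power quasisymmetric, quantitatively. A sequence of $\eta$-quasisymmetric embeddings between Euclidean spaces that agree at two points has a subsequence converging to an $\eta$-quasisymmetric embedding. The same holds for $K$-quasiconformal homeomorphisms.

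Exhausting a countable dense subset of $E$ by finite sets, we see that it suffices to prove both theorems for finite sets, with constants as stated. **From now on $E$ is finite with at least two points, and $A=f(E)$.**

A *gauge* on $\mathbb R^p$ is a function $\tau:\mathbb R^p\times(0,\infty)\to(0,\infty)$ such that
$$t^\alpha\tau(x,r)\le\tau(x,tr)\le t^{1/\alpha}\tau(x,r)\qquad(t\ge1),\tag{G1}$$
$$\tau(x',r)\le\left(1+|x-x'|/r\right)^{1/\alpha}\tau(x,r).\tag{G2}$$
We put $\tau(x,0)=0$. The following consequences will be used without comment:

- $\tau(x,r)\simeq\tau(x',r')$ whenever $r\simeq r'\gtrsim|x-x'|$.
- $\tau(x,r)\lesssim\tau(x,r')$ if and only if $r\lesssim r'$.
- $\tau(x,r+r')\simeq\tau(x,r)+\tau(x,r')$.
- $\tau$ is locally Lipschitz for $r>0$, with $|\nabla\tau|\lesssim\tau/r$ almost everywhere.

**Lemma 1.** *There are gauges $\tau$ on $\mathbb R^p$ and $\tau^*$ on $\mathbb R^n$ such that, for $a,b\in E$ and $r>0$,*
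$$\tau(a,|a-b|)\simeq|f(a)-f(b)|,\qquad \tau^*(f(a),|f(a)-f(b)|)\simeq|a-b|,\tag{1}$$
$$\tau^*(f(a),\tau(a,r))\simeq r,\qquad \tau(a,\tau^*(f(a),r))\simeq r.\tag{2}$$

*Proof.* We use a multiplicative form of McShane's extension formula. Put
$$k(x',r';x,r)=(r'/R)^\alpha(R/r)^{1/\alpha},\qquad R=r+r'+|x-x'|.$$
This is a gauge in the variables $(x',r')$, and $k(x,r;x,r)\simeq1$. Suppose that a nonempty family of triples $(x_i,r_i,v_i)$, with $r_i,v_i>0$, satisfies
$$v_j\lesssim v_i\,k(x_j,r_j;x_i,r_i)\quad\text{for all }i,j.\tag{3}$$
Then $\inf_i v_i\,k(\cdot,\cdot\,;x_i,r_i)$ satisfies (G1) and (G2), and is comparable to $v_j$ at $(x_j,r_j)$. It is therefore positive everywhere, and so is a gauge.

To construct $\tau$, use the triples $(a,|a-b|,|f(a)-f(b)|)$ with $a\ne b$ in $E$. Given two pairs $(a,b)$ and $(a',b')$, put
$$r=|a-b|,\quad r'=|a'-b'|,\quad R=r+r'+|a-a'|,\quad S=\{a,b,a',b'\}.$$
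Then $R/3\le\operatorname{diam}S\le R$, so some point of $S$ is at distance at least $R/6$ from $a'$. Quasisymmetry gives
$$|f(a')-f(b')|\lesssim(r'/R)^\alpha\operatorname{diam}f(S)\lesssim(r'/R)^\alpha(R/r)^{1/\alpha}|f(a)-f(b)|.$$
This is (3), and the first part of (1) follows.

To construct $\tau^*$, use the triples $(f(a),\tau(a,r),r)$ with $a\in E$ and $r>0$. Given $(a,r)$ and $(a',r')$, put
$$s=\tau(a,r),\quad s'=\tau(a',r'),\quad R=r+r'+|a-a'|,\quad R^*=s+s'+|f(a)-f(a')|.$$
One summand of $R$ is at least $R/3$, so $R^*\simeq\tau(a,R)\simeq\tau(a',R)$. By (G1),
$$r\,(s'/R^*)^\alpha(R^*/s)^{1/\alpha}\gtrsim r\,(r'/R)(R/r)=r'.$$
This is (3), and the first part of (2) follows. The remaining two assertions follow from those proved, since $\tau(a,\cdot)$ maps onto $(0,\infty)$. ∎

Write $\delta(x)=\operatorname{dist}(x,E)$ and
$$m(x,t)=\frac{t}{\delta(x)+t}\,\tau(x,\delta(x)+t)\quad(t>0),\qquad m(x,0)=0.$$
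By (G1), for every $x$ and almost every $t$ there is $\kappa\in[\alpha,1/\alpha]$ such that
$$\frac{t\,\partial_tm}{m}=1+(\kappa-1)\frac{t}{\delta(x)+t}\in[\alpha,1/\alpha].\tag{4}$$
In particular, $m$ also satisfies (G1).

## 3. Proof of Theorem A

Identify $E$ with $E\times\{0\}\subset\mathbb R^p\times\mathbb R^n$. For $u=(x,y)\notin E$ put
$$d(u)=\delta(x)+|y|\simeq\operatorname{dist}(u,E),\qquad \lambda(u)=\frac{\tau(x,d(u))}{d(u)}.$$

**Lemma 2.** *The map $f$ has an extension $\phi:\mathbb R^{p+n}\to\mathbb R^n$ such that $\Phi(x,y)=(x,\phi(x,y))$ is a homeomorphism of $\mathbb R^{p+n}$ and the following hold. For all $u=(x,y)$ and $a\in E$,*
$$\tau(a,|x-a|)+|\phi(u)-f(a)|\simeq\tau(a,|u-a|).\tag{5}$$
*For every $u\notin E$ and all $u'=(x',y')$ sufficiently close to $u$,*
$$\lambda(u)|x'-x|+|\phi(u')-\phi(u)|\simeq\lambda(u)|u'-u|.\tag{6}$$

*Proof.* Let $\{\chi_Q\}$ be a smooth Whitney partition of unity on $\mathbb R^{p+n}\setminus E$ [St, Chapter VI], and let $a_Q\in E$ be a point nearest to the cube $Q$. Set $g=\sum_Q\chi_Qf(a_Q)$ off $E$ and $g=f$ on $E$.

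If $u\in\operatorname{supp}\chi_Q$ and $a\in E$, then $|a_Q-a|\lesssim|u-a|$. So $|f(a_Q)-f(a)|\lesssim\tau(a,|u-a|)$ by (1). Hence, for some $C_0\lesssim1$,
$$|g(u)-f(a)|\le C_0\tau(a,|u-a|),\qquad \|Dg(u)\|\le C_0\lambda(u).\tag{7}$$
For the second bound, take $a$ nearest to $u$ and use $\sum_Q\nabla\chi_Q=0$.

Define $V(u)=\lambda(u)y$ off $E$ and $V=0$ on $E$. Off $E$, the map $V$ is locally Lipschitz and $\|DV\|\lesssim\lambda$ almost everywhere. For every $a\in E$,
$$|V(u)|\le\tau(x,d(u))\lesssim\tau(a,|u-a|).\tag{8}$$
If $|x-a|<|u-a|/2$, then $|y|\simeq d(u)\simeq|u-a|$. In that case
$$|V(u)|\ge c_0\tau(a,|u-a|)\tag{9}$$
for some $c_0\gtrsim1$. Set
$$\phi=g+\Lambda V,\qquad \Lambda=(C_0+1)/\min\{\alpha,c_0\}.$$

By (7) and (8), $\phi$ is continuous and the upper bound in (5) holds. The lower bound is immediate if $|x-a|\ge|u-a|/2$. Otherwise it follows from (7) and (9).

Fix $x$. The map $V(x,y)=m(x,|y|)\,y/|y|$ is radial in $y$. For almost every $y$, its derivative in $y$ is symmetric, with tangential eigenvalue $m/|y|=\lambda$ and radial eigenvalue $\partial_tm$. By (4), $\partial_tm\ge\alpha\lambda$. With (7), this gives
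$$\langle D_y\phi\,\xi,\xi\rangle\ge\lambda|\xi|^2\qquad(\xi\in\mathbb R^n).$$
Integrating along almost every segment parallel to a given one, and using continuity, we get
$$\Big\langle\phi(x,y')-\phi(x,y),\frac{y'-y}{|y'-y|}\Big\rangle\ge\int_{[y,y']}\lambda(x,\cdot)\,ds>0\qquad(y\ne y').\tag{10}$$
If $x\in E$ and the segment contains $0$, apply this to the subsegments on either side of $0$ and pass to the limit.

Thus $\Phi$ is injective. It is continuous, and it is proper by (5). By invariance of domain, it is a homeomorphism onto $\mathbb R^{p+n}$.

The upper bound in (6) follows from $\|D\phi\|\lesssim\lambda$. For $u'$ close to $u$, the same derivative bound and (10) give
$$|\phi(u')-\phi(u)|\ge\tfrac12\lambda(u)|y'-y|-C\lambda(u)|x'-x|$$
with $C\lesssim1$. This implies the lower bound. ∎

The proof used only the gauge properties and (1). It therefore applies to $f^{-1}:A\to\mathbb R^p$ and $\tau^*$. Write $v=(w,z)\in\mathbb R^n\times\mathbb R^p$, identify $A$ with $A\times\{0\}$, and denote the resulting objects by $d^*$, $\lambda^*$ and $\psi$. Then $\Psi(w,z)=(\psi(w,z),w)$ is a homeomorphism onto $\mathbb R^p\times\mathbb R^n$. Define
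$$F=\Psi^{-1}\circ\Phi.$$
The equation $F(x,y)=(w,z)$ means that
$$w=\phi(x,y)\quad\text{and}\quad x=\psi(w,z).$$
In particular, $F(a,0)=(f(a),0)$ for $a\in E$. Neither $\Phi$ nor $\Psi$ need be quasiconformal, but their distortions cancel, as we now show.

Let $v=F(u)$ and $a\in E$. Estimate (5) for $\psi$ reads
$$\tau^*(f(a),|w-f(a)|)+|x-a|\simeq\tau^*(f(a),|v-f(a)|).$$
Apply $\tau(a,\cdot)$ to both sides, and use (2) and then (5) for $\phi$:
$$|v-f(a)|\simeq|w-f(a)|+\tau(a,|x-a|)\simeq\tau(a,|u-a|).\tag{11}$$
This bounds the linear dilatation of $F$ at the points of $E$.

Now let $u\notin E$. Since $\tau(a,|u-a|)\simeq\tau(x,|u-a|)$, minimizing (11) over $a$ gives
$$d^*(v)\simeq\tau(x,d(u)).$$
If $a$ is nearest to $u$, then $|w-f(a)|\lesssim\tau(a,d(u))\simeq d^*(v)$. Hence
$$\tau^*(w,d^*(v))\simeq\tau^*\big(f(a),\tau(a,d(u))\big)\simeq d(u).$$
The last two displays show that $\lambda^*(v)\simeq1/\lambda(u)$.

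Let $u'$ be close to $u$, and write $F(u')=v'=(w',z')$. Applying (6) first to $\psi$ and then to $\phi$ gives
$$|v'-v|\simeq|w'-w|+\frac{|x'-x|}{\lambda^*(v)}\simeq|w'-w|+\lambda(u)|x'-x|\simeq\lambda(u)|u'-u|.$$
So the linear dilatation of $F$ is $\lesssim1$ everywhere. Reflecting the last coordinate if necessary makes $F$ sense-preserving. This proves Theorem A. ∎

## 4. Paths across the gaps

From now on $p=1$ and $n\ge2$. For $t\in\mathbb R$, let $\bar t$ be a nearest point of $E$. Put
$$\rho(t)=\tau(t,\delta(t)),\qquad q(s,t)=\tau(s,|s-t|).$$
The gauge properties give $q(s,t)\simeq q(t,s)$ and $q(s,t)\lesssim q(s,u)+q(u,t)$. For $t\notin E$ and $M\ge1$, define
$$W(t,M)=\{z\in\mathbb R^n:\ |z-f(\bar t)|\le M\rho(t),\ \operatorname{dist}(z,A)\ge\rho(t)/M\}.$$

The next lemma uses compactness and duality, as in Väisälä's work on uniform domains [Vä3].

**Lemma 3.** *There is $M_0=M_0(H,\alpha,n)$ such that $W(t,M_0)\ne\emptyset$ for all $t\notin E$. For each $M$ there is $M'=M'(M,H,\alpha,n)$ such that any two points of $W(t,M)$ can be joined in $W(t,M')$ by a path of length at most $M'\rho(t)$.*

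*Proof.* Suppose one of the assertions fails. Take counterexamples $(E_j,f_j,\tau_j,t_j)$ for the value $M_0=j$, respectively $M'=j$. Using similarities, and rescaling the gauges accordingly, arrange that
$$t_j=1,\qquad \bar t_j=0,\qquad f_j(0)=0,\qquad \tau_j(1,1)=1.$$
Then $E_j$ misses $(0,2)$. By (1), the maps $f_j$ are uniformly bi-Hölder on each bounded set, and $|f_j(a)|\gtrsim|a|^\alpha$ for $|a|\ge1$.

Along a subsequence, their graphs therefore converge, as closed sets, to the graph of a proper embedding $f_\infty:E_\infty\to\mathbb R^n$. Here $E_\infty$ is closed and misses $(0,2)$. With $A_\infty=f_\infty(E_\infty)$, we also have $\operatorname{dist}(\cdot,f_j(E_j))\to\operatorname{dist}(\cdot,A_\infty)$ locally uniformly.

The set $A_\infty\cup\{\infty\}\subset S^n$ is homeomorphic to $E_\infty\cup\{\infty\}$, which is a compact subset of an arc. Since $n\ge2$, it has empty interior, and by Alexander duality it does not separate $S^n$. Thus $U=\mathbb R^n\setminus A_\infty$ is nonempty, open and connected.

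Any point of $U$ belongs to $W_j(1,j)$ for large $j$, so the first assertion cannot fail. For the second, the two given points subconverge to points of $U$. Join these limits by a polygonal path in $U$ and add two short segments. For large $j$ this is a path of the required kind, a contradiction. ∎

Call an extension $h:\mathbb R\to\mathbb R^n$ of $f$ *admissible* if it is locally Lipschitz off $E$ and satisfies there
$$|h(t)-f(\bar t)|\lesssim\rho(t)\lesssim\operatorname{dist}(h(t),A),\qquad |h'(t)|\lesssim\rho(t)/\delta(t)\ \text{ a.e.}$$
In particular $\operatorname{dist}(h(t),A)\simeq\rho(t)$. We do not require $h$ to be injective.

Admissible extensions exist. Divide $\mathbb R\setminus E$ into Whitney intervals $I$, with $|I|\simeq\operatorname{dist}(I,E)$. At each endpoint $t$, choose $h(t)\in W(t,M_0)$. If $t,t'$ lie in the same interval, then $\rho(t)\simeq\rho(t')$ and $|f(\bar t)-f(\bar t')|\lesssim\rho(t)$. So the values at the two ends of $I=[t,t']$ lie in $W(t,M)$ with $M\lesssim1$. Join them at constant speed by a path from Lemma 3.

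**Lemma 4.** *Every admissible $h$ satisfies, for all $s,t\in\mathbb R$,*
$$|h(s)-h(t)|\lesssim m(s,|s-t|),\tag{12}$$
$$q(s,t)\lesssim|h(s)-h(t)|+\rho(s).\tag{13}$$
*In particular, $h$ is continuous.*

*Proof.* If $|s-t|\le\delta(s)/2$, then (12) follows by integrating $h'$. Otherwise $\delta(s),\delta(t)\le3|s-t|$, and
$$|h(s)-h(t)|\lesssim\rho(s)+q(\bar s,\bar t)+\rho(t)\lesssim q(s,t)\simeq m(s,|s-t|).$$

For (13), note that
$$q(s,t)\lesssim\rho(s)+|f(\bar s)-f(\bar t)|+\rho(t)\lesssim\rho(s)+|h(s)-h(t)|+\rho(t),$$
and that $\rho(t)\simeq\operatorname{dist}(h(t),A)\lesssim|h(s)-h(t)|+\rho(s)$. ∎

## 5. Proof of Theorem B for $n\ge3$

Take an admissible $h$. Divide each Whitney interval into a fixed number of equal pieces $J$, so that $\operatorname{diam}h(J)\le\frac1{10}\operatorname{dist}(h(J),A)$. Call the endpoints of the pieces *nodes*. For each node $u$ we shall choose a point
$$z_u\in B_u:=B\big(h(u),\tfrac1{10}\operatorname{dist}(h(u),A)\big).$$
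Let $F$ equal $f$ on $E$, send each node $u$ to $z_u$, and be affine on each piece. Then $F$ is admissible, with constants independent of the choices.

We will arrange that
$$|F(s)-F(t)|\simeq m(s,|s-t|)\qquad(s,t\in\mathbb R).\tag{14}$$
Since $m$ satisfies (G1), this implies that $F$ is quasisymmetric. The upper bound in (14) is (12).

By (13) and (G1), there is $C_1\ge1$, independent of the choices, such that
$$|F(s)-F(t)|\gtrsim q(s,t)\simeq m(s,|s-t|)\quad\text{if }|s-t|\ge C_1\min\{\delta(s),\delta(t)\}.$$
It remains to prove
$$|F(s)-F(t)|\gtrsim\frac{\rho(s)}{\delta(s)}|s-t|\quad\text{if }|s-t|<C_1\min\{\delta(s),\delta(t)\}.\tag{15}$$

Call two nodes $u,v$ *neighbors* if $|u-v|\le C_2\min\{\delta(u),\delta(v)\}$. Choose $C_2\lesssim1$ so large that, for $s,t$ as in (15), the endpoints of pieces containing $s$ and $t$ are pairwise neighbors. Each node has a bounded number of neighbors.

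Enumerate the nodes and choose the points $z_u$ in order. Require $z_u$ to be at distance at least $\varepsilon\rho(u)$ from the affine hull of every set of at most three points already chosen for neighbors of $u$. There are boundedly many such hulls, each has dimension at most $2<n$, and $B_u$ has radius $\simeq\rho(u)$. By a volume comparison, the choice is possible for some fixed $\varepsilon\gtrsim1$.

Let $s,t$ be as in (15). Let $u_0,\dots,u_k$, with $k\le3$, be the distinct endpoints of a piece containing $s$ and a piece containing $t$, listed in the order of the enumeration. The vectors $(z_{u_i}-z_{u_0})/\rho(s)$, $1\le i\le k$, are bounded by (12). Their Gram determinant is $\gtrsim1$ by construction. Consequently
$$\Big|\sum_ic_iz_{u_i}\Big|\gtrsim\rho(s)\sum_i|c_i|\quad\text{whenever }\sum_ic_i=0.$$
Take $(c_i)$ to be the difference of the barycentric coordinates of $s$ and $t$ in their pieces. Then $F(s)-F(t)=\sum c_iz_{u_i}$, while $|s-t|=|\sum c_iu_i|\lesssim\delta(s)\sum|c_i|$. This proves (15). ∎

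## 6. Proof of Theorem B for $n=2$

Identify $\mathbb R^2$ with $\mathbb C$. Call a set *$K$-flat* if some $K$-quasiconformal homeomorphism of $\mathbb C$ maps it into $\mathbb R$. By complex conjugation, this homeomorphism can be taken sense-preserving.

**Proposition 5.** *The set $A$ is $K$-flat with $K=K(H,\alpha)$.*

This implies the theorem. Let $\Theta$ be a $K$-quasiconformal map with $\Theta(A)\subset\mathbb R$. The map $\Theta\circ f:E\to\mathbb R$ is power quasisymmetric, although it need not be monotone. By Theorem A with $p=n=1$, it extends to a quasiconformal homeomorphism $G$ of the plane. Then $\Theta^{-1}\circ G$ extends $f$.

An arc has *$C$-bounded turning* if the subarc between any two of its points $z,z'$ has diameter at most $C|z-z'|$. Besides the measurable Riemann mapping theorem, we use four published results.

- **Rickman [Ri].** A planar arc of $C$-bounded turning is $K(C)$-flat.
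- **MacManus [M1].** An $L$-bi-Lipschitz map from a subset of $\mathbb R$ into $\mathbb C$ extends to an $L'(L)$-bi-Lipschitz homeomorphism of $\mathbb C$.
- **Słodkowski [Sł], with the $\lambda$-lemma** (see [AIM, Chapter 12]). In a holomorphic motion of a subset of the Riemann sphere over $\{|t|<R\}$, the map at time $t$ extends to a $\frac{R+|t|}{R-|t|}$-quasiconformal homeomorphism of the sphere.
- **Teichmüller's estimate** (see [LV, II.1]). There is an absolute constant $\mu_0$ with the following property. If a bounded ring domain has modulus at least $\mu_0$, and $o$ lies in its bounded complementary component, then the ring contains an annulus $\{r\le|z-o|\le8r\}$ separating its complementary components.

We first find an arc that passes through all the points except those in isolated groups. We then move one representative of each group onto a line, and finally glue the resulting maps over all scales.

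### 6.1. Erasing loops

**Lemma 6.** *There are $C\ge1$ and $c\in(0,1)$, depending only on $H,\alpha$, with the following property. For every $S\subset A$ with at least two points, there are a $C$-bounded turning arc $\Gamma$ meeting $S$ and an unbounded connected set $\Gamma'\supset\Gamma$. Moreover, for each $a\in S\setminus\Gamma$ there are $\ell_a>0$, $z_a\in\Gamma$ and $B_a\subset S$ with*
$$a\in B_a\subset\overline B(z_a,\ell_a),\qquad \operatorname{dist}(z_a,S)\ge c\ell_a,\qquad \operatorname{dist}\big(B_a,\Gamma'\cup(S\setminus B_a)\big)\ge c\ell_a.\tag{16}$$

*Proof.* Restricting $f$, we may assume $S=A$.

Let $\mathcal G$ be the graph formed by the boundaries of the dyadic Whitney squares of $\mathbb C\setminus A$, with all corners as vertices. There is an admissible $h$ with $h(\mathbb R\setminus E)\subset\mathcal G$. To get it, start with any admissible map $h_0$. Move its value at each endpoint of a Whitney interval to a corner of a square containing that value. For each Whitney interval $I$, the path $h_0(I)$ meets boundedly many squares, all of size comparable to $\rho|_I$. The union of their boundaries is connected, so we can replace $h_0|_I$ by a simple edge path in this union, traversed at constant speed. The path may be constant.

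Let $t_0=\min E$ and $t_1=\max E$. Consider the compact sets $Z\subset[t_0,t_1]$ that contain $t_0,t_1$ and satisfy $h(s)=h(s')$ for every component $(s,s')$ of $[t_0,t_1]\setminus Z$. By continuity of $h$, this class is closed under intersections of chains. Let $Z$ be a minimal member.

If $s<s'$ lie in $Z$ and $h(s)=h(s')$, then minimality gives $Z\cap(s,s')=\emptyset$. Extending $h|_Z$ by constants across the gaps therefore gives a path whose fibers are intervals. So $\Gamma=h(Z)$ is an arc from $f(t_0)$ to $f(t_1)$. For $s<t$ in $Z$, its subarc from $h(s)$ to $h(t)$ is $h(Z\cap[s,t])$.

We check bounded turning. Let $\varepsilon>0$ be a small absolute constant. If $|h(s)-h(t)|\ge\varepsilon\operatorname{dist}(h(s),A)$, then Lemma 4 gives
$$\operatorname{diam}h([s,t])\lesssim\rho(s)+q(s,t)\lesssim|h(s)-h(t)|.$$

Otherwise both points lie in $\mathcal G$. Consider the smallest closed cells (vertices or edges) containing them. These cells lie in $\Gamma$, since an arc in $\mathcal G\cup A$ with endpoints in $A$ contains every edge whose interior it meets. Both are unions of cells of one dyadic grid of mesh comparable to $\operatorname{dist}(h(s),A)$. For small $\varepsilon$ they must therefore intersect. The subarc is then a segment or two perpendicular segments, and its diameter is $|h(s)-h(t)|$.

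Put $\Gamma'=\Gamma\cup h((-\infty,t_0])$. This set is connected, and it is unbounded by (13).

Let $a\in A\setminus\Gamma$. Then $f^{-1}(a)$ lies in a gap $(s,s')$ of $Z$. Set $z_a=h(s)=h(s')$ and $B_a=f(E\cap(s,s'))$. By (13), both $\delta(s)$ and $\delta(s')$ are $\gtrsim s'-s$. Hence $\operatorname{dist}(z_a,A)\gtrsim q(s,s')$.

For $b\in E\cap(s,s')$ and $t\notin(s,s')$, it also follows that $|b-t|\gtrsim s'-s$. Since $\rho(b)=0$, Lemma 4 gives
$$|f(b)-z_a|\lesssim q(s,s'),\qquad |f(b)-h(t)|\gtrsim q(b,t)\gtrsim q(s,s').$$
Thus (16) holds with $\ell_a$ a fixed multiple of $q(s,s')$. ∎

### 6.2. Moving isolated points

**Lemma 7.** *Let $\Gamma$ be a $C$-bounded turning arc, let $P\subset\mathbb C$ be finite, and let $\gamma\in(0,1]$. Suppose that for each $a\in P\setminus\Gamma$ there is $z_a\in\Gamma$ with*
$$\operatorname{dist}(a,P\setminus\{a\})\ge\gamma|a-z_a|,\qquad \operatorname{dist}(z_a,P)\ge\gamma|a-z_a|.$$
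*Then $P$ is $K(C,\gamma)$-flat.*

*Proof.* Quasisymmetric maps preserve the hypotheses, up to a change of constants. By Rickman's theorem we may thus assume $\Gamma\subset\mathbb R$. Put $z_a=a$ for $a\in P\cap\Gamma$, and $l_a=|a-z_a|$ for all $a\in P$. We claim that there are real numbers $x_a$, and $\varepsilon=\varepsilon(\gamma)>0$, with
$$|x_a-z_a|\le\gamma l_a/4,\qquad |x_a-x_b|\ge\varepsilon\max\{l_a,l_b\}\quad(a\ne b).$$

The first condition implies $|x_a-a|\le2l_a$. It also implies the second condition in two cases. Say $l_b\le l_a$. If $|a-b|\ge5l_a$, then $|x_a-x_b|\ge l_a$. If $l_b\le\gamma l_a/8$, then
$$|x_a-x_b|\ge|z_a-b|-\gamma l_a/4-2l_b\ge\gamma l_a/2.$$

In each remaining pair, $l_a$ and $l_b$ are comparable and $|a-b|<5\max\{l_a,l_b\}$. By the separation hypothesis, the number of such pairs containing a given point is bounded in terms of $\gamma$. We can therefore choose the $x_a$ one at a time, each avoiding boundedly many intervals of length $O(\varepsilon l_a)$. This proves the claim.

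Now $\big||x_a-x_b|-|a-b|\big|\le4\max\{l_a,l_b\}$. The maximum is at most $|a-b|/\gamma$ and at most $|x_a-x_b|/\varepsilon$. So $x_a\mapsto a$ is bi-Lipschitz with controlled constant, and MacManus's theorem finishes the proof. ∎

### 6.3. Gluing

**Lemma 8.** *Let $\chi$ be a sense-preserving $K$-quasiconformal homeomorphism of $\mathbb C$, let $o\in\mathbb C$, and let $r>0$. There is a $K'(K)$-quasiconformal homeomorphism that equals $\chi$ on $\{|z-o|\ge2r\}$ and has the form $\chi(o)+\kappa(z-o)$, with $\kappa>0$, on $\{|z-o|\le r\}$. The same holds with the two regions interchanged.*

*Proof.* Normalize so that $o=\chi(o)=0$, $2r=1$ and $|\chi(1)|=1$. The Beltrami coefficient $\nu$ of $\chi$ satisfies $\|\nu\|_\infty\le k$ for some $k=k(K)\in(0,1)$. For $|t|<k^{-1/2}$, let $\chi_t$ be the quasiconformal map with coefficient $t\nu$ that fixes $0,1,\infty$. These maps are uniformly quasisymmetric. So there is $\varepsilon=\varepsilon(K)\in(0,1/2)$ with $|\chi_t(z)|>\varepsilon$ for $|z|\ge1$.

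Taking $\chi_t$ on $\{|z|\ge1\}\cup\{\infty\}$ and the identity on $\{|z|\le\varepsilon\}$ thus defines a holomorphic motion. Let $\tilde\chi$ be its Słodkowski extension at $t=1$. Let $\beta$ be the identity on $\{|z|\ge1\}$ and $2\varepsilon z/\chi(1)$ on $\{|z|\le1/2\}$, with a radial stretch and twist in between. Then $\chi(1)\,\tilde\chi\circ\beta$ has the required properties.

For the last assertion, apply the first to $1/\chi(1/z)$. ∎

Let $\mathcal S$ be a family of nonempty subsets of $A$ that contains $A$ and all singletons. Suppose there are pairwise disjoint bounded ring domains $R_S\subset\mathbb C\setminus A$, $S\in\mathcal S$, such that the bounded complementary component of $R_S$ meets $A$ exactly in $S$. Then any two members of $\mathcal S$ are nested or disjoint.

If $S\in\mathcal S$ is not a singleton, its *children* are the maximal members of $\mathcal S$ properly contained in $S$. They partition $S$. A *transversal* of $S$ consists of one point from each child.

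**Lemma 9.** *If every $R_S$ has modulus at least $\mu>0$ and every transversal is $K$-flat, then $A$ is $K'(K,\mu)$-flat.*

*Proof.* On each ring, prescribe the Beltrami coefficient of a radial stretch in a uniformizing coordinate, and prescribe zero elsewhere. This gives a quasiconformal map of $\mathbb C$, with dilatation depending only on $\mu$, after which all the moduli are at least $\mu_0$. So we may assume $\mu\ge\mu_0$.

Starting with the singletons, choose $o_S\in S$ so that, for each non-singleton $S$, we have $o_S=o_T$ for some child $T$. By Teichmüller's estimate, there are open discs $\Delta_S$ centered at $o_S$ with $\overline{8\Delta_S}\setminus\Delta_S\subset R_S$ and $\Delta_S\cap A=S$. These round annuli are pairwise disjoint. Hence the discs $\overline{8\Delta_T}$, for the children $T$ of $S$, are pairwise disjoint and lie in $\Delta_S$.

Fix a non-singleton $S$. Let $\chi$ be a sense-preserving $K$-quasiconformal map that sends the transversal $\{o_T\}$ into $\mathbb R$. Use Lemma 8 to modify $\chi$ inside each $8\Delta_T$ and outside $\Delta_S$. These regions are disjoint, and each modification preserves the image of its region. So they can be made simultaneously. We obtain a $K_1$-quasiconformal map $\chi_S$, with $K_1=K_1(K)$, such that
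$$\chi_S(z)=\chi(o_T)+\kappa_T(z-o_T)\ \text{ on }4\Delta_T,\qquad \chi_S(z)=\chi(o_S)+\kappa(z-o_S)\ \text{ off }2\Delta_S.$$
Here $\kappa_T,\kappa>0$, and $\chi(o_T),\chi(o_S)$ are real.

We now construct, by induction on $\#S$, a $K_1$-quasiconformal map $\Theta_S$ with $\Theta_S(S)\subset\mathbb R$ and $\Theta_S(z)=z-o_S$ off $2\Delta_S$. For a singleton, take the translation. Otherwise, replace $\chi_S$ on each $4\Delta_T$ by $\chi(o_T)+\kappa_T\Theta_T$. The two maps agree on $4\Delta_T\setminus2\Delta_T$, so the result is a homeomorphism whose dilatation is still at most $K_1$. Subtract $\chi(o_S)$ and divide by $\kappa$ to get $\Theta_S$. The map $\Theta_A$ proves the lemma. ∎

### 6.4. Proof of Proposition 5

We build the family $\mathcal S$ by thickening $A$ with squares, as in [M2].

For $r\in\{100^j:j\in\mathbb Z\}$, take the closed squares of the grid $r\mathbb Z^2$ that meet $A$. Enlarge each about its center by the factor $3/2$, and let $N_r$ be their union. The enlarged squares have diameter less than $3r$, and their sides lie in a grid of mesh $r/2$. Left and right sides never lie on the same line, so two of these squares never touch only at a corner. Thus $\partial N_r$ consists of disjoint Jordan polygons in that grid. Every point of $\partial N_r$ has $\ell^\infty$-distance from $A$ in $[r/4,5r/4]$.

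The open $\ell^\infty$-neighborhoods of radius $r/8$ of these polygons are ring domains that miss $A$. They are pairwise disjoint, also for different $r$, since their points have $\ell^\infty$-distance from $A$ in $(r/8,11r/8)$.

Let $c$ be the constant of Lemma 6, and put $L=2000/c+6$. Call a component $X$ of $N_r$ *small* if $\operatorname{diam}X\le Lr$. For any component $X$, let $\widehat X$ be the closed Jordan region bounded by its outer polygon. Define
$$\mathcal S=\{A\cap\widehat X:\ X\text{ is a small component of some }N_r\}.$$
Taking $r$ very large or very small shows that $\mathcal S$ contains $A$ and all singletons.

For each $S\in\mathcal S$, fix a small component $X_S$ that defines it, at scale $r_S$. Let $R_S$ be the ring around its outer polygon. Up to similarity, these rings belong to a finite list depending only on $L$. Their moduli are therefore $\gtrsim1$. By Lemma 9, it remains to show that transversals are uniformly flat.

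Let $P$ be a transversal of $S$. Apply Lemma 6 to $S$, and let $a\in P\setminus\Gamma$. We claim that
$$\operatorname{dist}(a,P\setminus\{a\})\gtrsim\ell_a.\tag{17}$$

Let $r^*$ be the largest power of $100$ not exceeding $c\ell_a/10$, and put $r=\min\{r^*,r_S\}$. Since $\Gamma$ meets $S$, (16) gives $c\ell_a\le\operatorname{diam}S\le Lr_S$. Hence $r\gtrsim\ell_a$.

Let $X$ be the component of $N_r$ that contains $a$. Since $r\le r_S$, either $X=X_S$ or $X$ misses $\partial\widehat X_S$. In both cases $\widehat X\subset\widehat X_S$, so $A\cap\widehat X\subset S$.

Each enlarged square in $X$ contains a point of $S$, and points of two intersecting squares are within $6r<c\ell_a$ of each other. By (16) and connectedness, $X\cap A\subset B_a$. So $X$ lies in the $3r$-neighborhood of $B_a$. This has two consequences.

1. *The component $X$ is small.* If $r=r_S$, this follows from $X\subset\widehat X_S$. Otherwise $r=r^*>c\ell_a/1000$, and $\operatorname{diam}X\le2\ell_a+6r\le Lr$.
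2. *The set $A\cap\widehat X$ is a proper subset of $S$.* By (16), $X$ misses $\Gamma'$. As $\Gamma'$ is connected and unbounded, it also misses $\widehat X$. But $\Gamma'$ contains a point of $S$.

Thus $A\cap\widehat X$ lies in a single child of $S$, and $a$ is the only point of $P$ in $\widehat X$. Since $B(a,r/4)\subset X$, we obtain (17).

By (16) and (17), Lemma 7 applies to $\Gamma$ and $P$ with constants depending only on $H$ and $\alpha$. This proves Proposition 5 and completes the proof of Theorem B. ∎

## References

[AIM] K. Astala, T. Iwaniec, G. Martin, *Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane*, Princeton Univ. Press, 2009.

[AT] P. Alestalo, D. A. Trotsenko, On the extension of quasisymmetric maps, *Ann. Acad. Sci. Fenn. Math.* 41 (2016), 881–896.

[AV] P. Alestalo, J. Väisälä, Uniform domains of higher order III, *Ann. Acad. Sci. Fenn. Math.* 22 (1997), 445–464.

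[BA] A. Beurling, L. Ahlfors, The boundary correspondence under quasiconformal mappings, *Acta Math.* 96 (1956), 125–142.

[DS] G. David, S. Semmes, Singular integrals and rectifiable sets in $\mathbb R^n$, *Astérisque* 193 (1991).

[Fu] H. Fujino, Quasisymmetric embedding of the integer set and its quasiconformal extension, arXiv:1605.08855.

[He] J. Heinonen, *Lectures on Analysis on Metric Spaces*, Springer, 2001.

[HVZ] J. Honeycutt, V. Vellis, S. Zimmerman, Bi-Lipschitz arcs in metric spaces with controlled geometry, *Rev. Mat. Iberoam.* 40 (2024), 1887–1916.

[IV] F. Ioannidis, V. Vellis, Quasiconformal uniformization and extension for planar trees, arXiv:2610.14236.

[Kl] V. Klee, Some topological properties of convex sets, *Trans. Amer. Math. Soc.* 78 (1955), 30–45.

[LV] O. Lehto, K. I. Virtanen, *Quasiconformal Mappings in the Plane*, Springer, 1973.

[M1] P. MacManus, Bi-Lipschitz extensions in the plane, *J. Anal. Math.* 66 (1995), 85–115.

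[M2] P. MacManus, Catching sets with quasicircles, *Rev. Mat. Iberoamericana* 15 (1999), 267–277.

[Ri] S. Rickman, Characterization of quasiconformal arcs, *Ann. Acad. Sci. Fenn. Ser. A I* 395 (1966).

[Sł] Z. Słodkowski, Holomorphic motions and polynomial hulls, *Proc. Amer. Math. Soc.* 111 (1991), 347–355.

[St] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton Univ. Press, 1970.

[TrV] D. A. Trotsenko, J. Väisälä, Upper sets and quasisymmetric maps, *Ann. Acad. Sci. Fenn. Math.* 24 (1999), 465–488.

[Tu] P. Tukia, Extension of quasisymmetric and Lipschitz embeddings of the real line into the plane, *Ann. Acad. Sci. Fenn. Ser. A I Math.* 6 (1981), 89–94.

[TV] P. Tukia, J. Väisälä, Quasiconformal extension from dimension $n$ to $n+1$, *Ann. of Math.* 115 (1982), 331–348.

[Vä1] J. Väisälä, *Lectures on $n$-Dimensional Quasiconformal Mappings*, Lecture Notes in Math. 229, Springer, 1971.

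[Vä2] J. Väisälä, Questions on quasiconformal maps in space, in *Quasiconformal Mappings and Analysis*, Springer, 1998, 369–374.

[Vä3] J. Väisälä, Uniform domains, *Tôhoku Math. J.* 40 (1988), 101–118.

[Ve] V. Vellis, Quasisymmetric extension on the real line, arXiv:1509.06638.
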